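# The sutured Floer TQFT over the integers: traces, duality and triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Zemke computed, over $\mathbb F_2$, the maps that the sutured Floer TQFT assigns to trace, cotrace, triangle and turned-around cobordisms. We construct this TQFT over $\mathbb Z$, at the level of chain complexes, and prove all of these formulas there. Each cobordism map is defined up to one overall sign, and we show that this sign cannot be removed. In particular, mapping tori compute integral Lefschetz numbers, and the hat versions of Heegaard Floer and link Floer homology are functorial over $\mathbb Z$ up to sign.

## 1. Introduction

Our sutured manifolds $(M,\Gamma)$ have no closed components and have a suture on each boundary component. They are *balanced* if $\chi(R_+)=\chi(R_-)$. A cobordism $\mathcal W=(W,Z,[\xi])$ from $M_0$ to $M_1$ is a 4-manifold with $\partial W=-M_0\cup Z\cup M_1$, together with a contact structure on $Z$ whose boundary is convex and divided by the sutures. We assume that $W$ has no closed components. Balanced sutured manifolds and these cobordisms form Juhász's category $\mathbf{BSut}$ [J1].

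Write $M^\vee=(-M,\Gamma)$, and let $\mathcal W^\vee\colon M_1^\vee\to M_0^\vee$ be $\mathcal W$ turned around. The product $I\times M$ gives the trace and cotrace cobordisms
$$\Lambda_M\colon M\sqcup M^\vee\to\emptyset,\qquad V_M\colon\emptyset\to M^\vee\sqcup M .$$
A sutured Heegaard triple gives a cobordism $\mathcal W_{\alpha\beta\gamma}\colon M_{\alpha\beta}\sqcup M_{\beta\gamma}\to M_{\alpha\gamma}$, as in [JZ, §7].

### Previous results

Juhász [J1] made sutured Floer homology a TQFT on $\mathbf{BSut}$ over $\mathbb F_2$. Juhász and Zemke [JZ, Theorems 1.1–1.3] proved, over $\mathbb F_2$, that $\Lambda_M$ and $V_M$ induce the trace and cotrace, that $\mathcal W_{\alpha\beta\gamma}$ induces the triangle map, and that $\mathcal W^\vee$ induces the dual of the map of $\mathcal W$.

Over $\mathbb Z$, Ozsváth and Szabó [OS] defined maps for $\mathrm{Spin}^c$ cobordisms of closed 3-manifolds, and Honda, Kazez and Matić [HKM1, HKM2] defined contact classes and gluing maps. These are defined up to sign, and they predate the treatment of naturality in [JTZ]. Gartner [Ga] proved integral naturality up to sign for closed 3-manifolds and left cobordism maps open. Abouzaid and Manolescu [AM] proved integral naturality, including for sutured Floer homology. They defer the functoriality of Heegaard Floer and link Floer homology to future work. Li [Li] proved functoriality and duality, up to units, for the sutured monopole and instanton theories, whose cobordism maps are not known to agree with the Heegaard Floer ones.

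To my knowledge, neither the sutured Floer TQFT nor the formulas of [JZ] have been established outside characteristic two.

### Results

Let $\mathcal P$ be the following category. Its objects are $\mathbb Z/2$-graded complexes of finitely generated free abelian groups. A morphism $C\to D$ is a homogeneous class, even or odd, in $H_*(\mathrm{Hom}(C,D))$, taken modulo $\pm1$. The tensor product with the Koszul rule makes $\mathcal P$ symmetric monoidal.

Let $C(M)$ be the integral sutured Floer complex of [AM], summed over all $\mathrm{Spin}^c$ structures.

**Theorem 1.1.** There is a symmetric monoidal functor $F\colon\mathbf{BSut}\to\mathcal P$ with $F(M)=C(M)$ and the following properties.

1. On homology with $\mathbb F_2$ coefficients, $F$ is Juhász's TQFT.
2. $F(\Lambda_M)=\mathrm{tr}$ and $F(V_M)=\mathrm{cotr}$, the evaluation and coevaluation for the canonical duality between $C(M)$ and $C(M^\vee)$.
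3. $F(\mathcal W^\vee)$ is the transpose of $F(\mathcal W)$ with respect to $\mathrm{tr}$.
4. For every admissible balanced triple, $F(\mathcal W_{\alpha\beta\gamma})$ is the signed count of holomorphic triangles.

Reducing modulo 2 gives Theorems 1.1–1.3 of [JZ], and tensoring gives the corresponding statements over every commutative ring. The ambiguity is one sign for the whole map, not one sign per $\mathrm{Spin}^c$ structure. This is the best possible for these maps.

**Proposition 1.2.** No choice of signs for the maps $F(\mathcal W)$ satisfies the composition law exactly, even on integral homology.

**Corollary 1.3.** Let $\mathcal W$ be a cobordism from $M$ to itself, and let $\widehat{\mathcal W}\colon\emptyset\to\emptyset$ be obtained by identifying its ends. Then $F(\widehat{\mathcal W})\in\mathbb Z/\pm1$ is the Lefschetz number of $F(\mathcal W)$ on $SFH(M;\mathbb Q)$. In particular, $F(S^1\times M)=\pm|H_1(M,R_-)|$, read as $0$ if this group is infinite.

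**Corollary 1.4.** Decorated link cobordisms induce maps on $\widehat{HFL}(\,\cdot\,;\mathbb Z)$, and cobordisms of based 3-manifolds with a path between the basepoints induce maps on $\widehat{HF}(\,\cdot\,;\mathbb Z)$. These maps are functorial up to overall sign, and come from chain maps that reduce modulo 2 to the maps of [J1].

All maps here are summed over $\mathrm{Spin}^c$ structures. We make no claim about the minus or plus theories.

### Method

We do not add signs to the proof in [JZ]. We first assign maps to handles, and show that their composite is an invariant for cobordisms *from the empty set*. A Yoneda-type argument then computes the cotrace. Since the cotrace is nondegenerate, invariance for all cobordisms follows.

The surgery maps are modelled on [OS, J1]. The description of contact 2-handles by surgery, and the resulting construction of the contact class, follow Baldwin and Sivek [BS]. Juhász [J1] outlined the idea of recovering cobordism maps from contact classes and 4-dimensional handles. The use of two parallel arcs in Lemma 3.1 was suggested by the proof of [JZ, Proposition 2.2].

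**Convention.** From now on, equalities are equalities in $\mathcal P$ unless stated otherwise. A formula written with elements abbreviates an equality of morphisms on a tensor product, with Koszul signs understood.

## 2. Floer-theoretic input

Let $\Sigma$ be a compact oriented surface without closed components. An *attaching set* $\alpha$ is a collection of $k$ disjoint simple closed curves such that each component of $\Sigma\setminus\alpha$ meets $\partial\Sigma$. It determines a compression body $U_\alpha$ between $\Sigma$ and the surgered surface $R_\alpha$. Two attaching sets of the same size determine a balanced manifold $M_{\alpha\beta}$, and $M_{\alpha\beta}^\vee=M_{\beta\alpha}$. We call the $\alpha$ side *lower* and the $\beta$ side *upper*.

Give $\mathbb T_\alpha\subset\mathrm{Sym}^k\Sigma$ an orientation and the Spin structure of an invariant framing. Let $C(\alpha,\beta)$ be the resulting Floer complex over $\mathbb Z$, computed after an isotopy to admissible position. Changing an orientation, or the representative of a Spin structure, tensors the complex with a graded line. The normalization in [AM] does the same. Neither has any effect in $\mathcal P$.

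There are no disc or sphere bubbles, since all domains avoid $\partial\Sigma$. We use the following standard properties of Floer theory for Spin Lagrangians. They hold with signs because determinant lines are compatible with gluing and with direct sums; see [Se, §§8, 11, 12], [WW] and [AM, §3].

**(F1) Products.** Counting triangles gives an associative product
$$m\colon C(\alpha,\beta)\otimes C(\beta,\gamma)\to C(\alpha,\gamma),\qquad x\otimes y\mapsto xy,$$
with units $e_\alpha$. The homology of $C(\alpha,\alpha)$ is $H^*(\mathbb T_\alpha)$, and $e_\alpha=1$ is the top generator for the Maslov grading. A class $u\in H^1(\Sigma)$ restricts to classes $u_\alpha\in H^1(\mathbb T_\alpha)$, and $u_\alpha x=xu_\beta$.

**(F2) Duality.** Counting constant strips with two inputs gives a perfect pairing
$$\mathrm{tr}\colon C(\alpha,\beta)\otimes C(\beta,\alpha)\to\mathbb Z .$$
It pairs each intersection point with itself by $\pm1$, and distinct points by $0$. Let $\varepsilon_\alpha\colon C(\alpha,\alpha)\to\mathbb Z$ be integration over $\mathbb T_\alpha$, that is, the coefficient of the bottom generator. Then
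$$\mathrm{tr}(x\otimes y)=\varepsilon_\alpha(xy)=\varepsilon_\beta(yx).$$
We write $\mathrm{cotr}$ for the associated coevaluation.

**(F3) Splitting.** On a disjoint union of surfaces, these structures are tensor products. They are also unchanged when $\Sigma$ is enlarged to a surface $\Sigma'$ such that every component of $\Sigma'\setminus\Sigma$ meets $\partial\Sigma'$, because the holomorphic curves stay in $\mathrm{Sym}^k\Sigma$. Hence they are tensor products on a boundary sum $\Sigma_1\natural\Sigma_2$, provided that the curves miss the connecting bands.

The main external input is naturality. Assign maps to Heegaard moves as follows:

- to an isotopy or handleslide of attaching curves, multiplication by the top generator $\Theta$, which is invertible;
- to a stabilization, $x\mapsto x\times c$, where $c$ is the new intersection point;
- to an ambient isotopy, the tautological map.

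Forgetting the overall signs in [AM, Theorem 1.2] gives the following.

**Theorem 2.1** (Abouzaid–Manolescu)**.** A loop of Heegaard moves of embedded diagrams of a balanced sutured manifold induces $\pm\mathrm{id}$ on integral sutured Floer homology.

We only use stabilizations in regions adjacent to $\partial\Sigma$. These suffice, since any other stabilization differs from one of them by isotopies and handleslides. Their maps are instances of (F3).

A *cut* is a decomposition along product discs, meaning proper discs that meet $\Gamma$ twice. The inverse operation attaches product 1-handles, which are the same as contact 1-handles. It adds bands to a Heegaard surface. Let $B$ be the ball with one suture, so that $C(B)=\mathbb Z$.

**Lemma 2.2.** The complexes of the diagrams of $M$ form a transitive system $C(M)$ in $\mathcal P$, on which diffeomorphisms act through their isotopy classes. There are natural isomorphisms $C(M\sqcup M')=C(M)\otimes C(M')$. A cut induces a natural isomorphism, and disjoint cuts commute. Cutting off a copy of $B$ induces the same map as the obvious diffeomorphism.

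*Proof.* By (F3) and unitality, a Heegaard move on one part of a disjoint union induces its own map tensored with the identity. Adding bands does not change this map.

Let $f$ be induced by a loop based at $(\Sigma,\alpha,\beta)$. Perform the same loop on $(\Sigma,\beta,\alpha)\sqcup(\Sigma,\alpha,\beta)$, keeping the first part fixed. We may add bands to make the diagram connected. Theorem 2.1 gives $(\mathrm{id}\otimes f)\,\mathrm{cotr}=\mathrm{cotr}$. Since $\mathrm{tr}$ is perfect, $f=\mathrm{id}$ in $\mathcal P$.

The remaining assertions hold on diagrams by (F3). They are compatible with Heegaard moves by the first paragraph. ∎

By associativity, $m$ is compatible with isotopies and handleslides of each attaching set. We may therefore treat attaching sets with the same compression body as the same object.

## 3. Special cobordisms

A cobordism is *special* if $Z=I\times\partial M$ with an $I$-invariant contact structure. We define maps for special cobordisms in which each component meets both ends.

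### 3.1. One- and three-handles

Let $A$ be $S^2\times I$ with one suture on each boundary sphere. It has an annular diagram with both attaching sets equal to the core. Thus
$$C(A)=E:=\mathbb Z\theta^+\oplus\mathbb Z\theta^-,\qquad \theta^+=e,\quad \varepsilon(\theta^+)=0,\quad\varepsilon(\theta^-)=1.$$
Both $\theta^+$ and $\varepsilon$ are determined by the relative grading, so they are invariant under diffeomorphisms.

For $p\in\operatorname{int}M$, let $M_p$ be the complement of a small ball about $p$, with one suture on the new sphere. A *tether* for $p$ is an arc $a$ from $p$ to $\Gamma$. The frontier of a neighbourhood of $a$ is a product disc that cuts $M_p$ into $M\sqcup A$. Using this cut, define
$$\sigma_a^+=\mathrm{id}\otimes\theta^+\colon C(M)\to C(M_p),\qquad 
\sigma_a^-=\mathrm{id}\otimes\varepsilon\colon C(M_p)\to C(M).$$
The first map is split injective and the second is split surjective. By Lemma 2.2, they commute with cuts disjoint from the tether, and maps with disjoint tethers commute.

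**Lemma 3.1.** The maps $\sigma_a^\pm$ do not depend on $a$.

*Proof.* Let $a,b$ be tethers for $p$ in general position. A small isotopy carries $(p,a,b)$ to a disjoint copy $(p',a',b')$. It induces $\iota\colon C(M_p)\to C(M_{p'})$, with $\sigma^+_{a'}=\iota\sigma^+_a$ and $\sigma^+_{b'}=\iota\sigma^+_b$. Position the new sutures so that the short segment $s$ from $p'$ to $p$ is a tether for $p'$ in $M_p$, and its reverse $\bar s$ is a tether for $p$ in $M_{p'}$. We claim that
$$\sigma_s^+\sigma_a^+=\sigma^+_{a'}\sigma^+_a, \tag{3.1}$$
$$\sigma^-_{\bar s}\sigma_s^+=\sigma^+_{a'}\sigma^-_a. \tag{3.2}$$

The arcs $a,a',s$ lie in a ball cut off by a product disc, so it suffices to take $M=B$. The twice-punctured ball has a pair of pants $\Pi$ as Heegaard surface. Let $z_0,z_p,z_{p'}$ be its boundary-parallel curves. Any two of them can serve as both attaching sets. Both sides of (3.1) send $1$ to the top generator, which proves (3.1).

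The map $\sigma_s^+$ is computed using the curves $(z_0,z_{p'})$. It sends $\theta^+$ to $1$. It sends $\theta^-$ to the restriction of the class $u\in H^1(\Pi)$ with $u(z_0)=1$ and $u(z_{p'})=0$. The map $\sigma^-_{\bar s}$ is computed using $(z_0,z_p)$, where it is integration over the factor $z_p$. The transition between the two diagrams is $x\mapsto\Theta^{-1}x\Theta$, which preserves $1$ and $u$ by (F1). Since $u(z_p)=\pm1$, the left side of (3.2) sends $\theta^+$ to $0$ and $\theta^-$ to $\pm\theta^+$. This proves (3.2).

The same identities hold for $b$. The left side of (3.2) does not involve $a$, so $\sigma_a^+\sigma_a^-=\sigma_b^+\sigma_b^-$. Composing with a right inverse of $\sigma_b^-$ gives $\sigma_b^+=\sigma_a^+v$ for an endomorphism $v$ of $C(M)$. By symmetry and split injectivity, $v$ is invertible. It also follows that $\sigma_a^-=v\sigma_b^-$ and $\sigma^+_{b'}=\sigma^+_{a'}v$.

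Now (3.1) and the commutation of disjoint tethers give
$$\sigma^+_{a'}\sigma^+_av=\sigma_s^+\sigma_b^+=\sigma^+_{b'}\sigma^+_b
=\sigma^+_{b'}\sigma^+_av=\sigma^+_a\sigma^+_{b'}v=\sigma^+_{a'}\sigma^+_av^2 .$$
Thus $v=v^2$, and so $v=\mathrm{id}$. ∎

Let $\mathbb S$ be a framed 0-sphere in $M$, with disjoint tethers $a,b$ for its feet $p,q$. The two product discs cut the surgered manifold $M(\mathbb S)$ into $M\sqcup A$. Define the 1-handle map and the 3-handle map of the belt sphere by
$$\mathrm{id}\otimes\theta^+\colon C(M)\to C(M(\mathbb S)),\qquad 
\mathrm{id}\otimes\varepsilon\colon C(M(\mathbb S))\to C(M).$$
Every 2-sphere surgery between balanced manifolds arises in this way. Cutting only along the disc of $b$ gives $M_p$ and identifies these maps with $\sigma_a^\pm$. They are therefore independent of $a$, and likewise of $b$.

### 3.2. Two-handles

Let $L\subset M$ be a framed link with $n$ components. A Heegaard surface $\Sigma$ is *adapted* to $L$ if it is a Heegaard surface of $M\setminus N(L)$, with $\partial N(L)$ on the upper side. It determines a lower compression body $\alpha$, and upper compression bodies $\beta$ for $M$ and $\beta'$ for $M(L)$.

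The upper compression body of $M\setminus N(L)$ is a boundary sum of a compression body over $R_+$ with $n$ copies of $T^2\times I$. Join each torus summand to $\partial\Sigma$ by an arc missing the compressing curves. This gives
$$\Sigma=\Sigma_0\natural T_1\natural\cdots\natural T_n,\qquad \beta=\delta\cup\mu,\qquad\beta'=\delta\cup\lambda. \tag{3.3}$$
Here $\delta\subset\Sigma_0$, and the meridian $\mu_i$ meets the framing curve $\lambda_i$ in one point $c_i$ of the punctured torus $T_i$. The curves $\alpha$ need not respect this splitting.

By (F3), the homology of $C(\beta,\beta')$ has a top generator $\Theta_L=e_\delta\otimes c_1\otimes\dots\otimes c_n$. Define
$$F_L(x)=x\,\Theta_L .$$
The class $\Theta_L$ is characterized by its grading, so $F_L$ depends at most on $\Sigma$.

By the Reidemeister–Singer theorem for $M\setminus N(L)$, adapted surfaces are related by isotopies and by stabilizations next to $\partial\Sigma$. Such a stabilization adds a torus summand with curves $(a,b,b)$, where $a\cap b=\{c\}$. Then (F3) gives
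$$(x\otimes c)(\Theta_L\otimes e_b)=x\Theta_L\otimes c .$$
So $F_L$ is well defined.

All three kinds of surgery map have the following property.

> **(Cut)** They commute with cuts disjoint from the surgery. On a disjoint union, they act as the identity on the unaffected tensor factor.

To see this, choose the tethers or the adapted surface in the cut manifold, and apply Lemma 2.2 and (F3).

### 3.3. The relations

By [J2, Theorem 1.8], diffeomorphism and surgery maps with values in any category define a functor on these special cobordisms if the following hold.

1. Diffeomorphisms act functorially, and isotopic diffeomorphisms act equally.
2. Surgery maps are natural under diffeomorphisms.
3. Surgeries on disjoint framed spheres commute.
4. A cancelling pair of surgeries induces the associated diffeomorphism.
5. The map is unchanged if the parametrization of a framed sphere is reflected in both factors.

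**Proposition 3.2.** Our maps satisfy these relations.

*Proof.* Relations 1, 2 and 5 hold by construction.

For relation 3, suppose first that one sphere has dimension 0 or 2. Choose its tethers to miss the other sphere. This is possible because none of the surgered manifolds has a closed component. The relation then follows from (Cut). For two knots, use a surface adapted to their union $L$. By (3.3) and (F3), the product of the two top generators is $\Theta_L$ in either order. By associativity, both composites equal $F_L$.

For relation 4, a cancelling pair is supported in a ball. Tether this ball to the sutures and apply (Cut). This reduces us to $M=B$, where we need only show that the composite $\mathbb Z\to\mathbb Z$ is $\pm1$. Let $\mu,\lambda$ be curves meeting once on a punctured torus, and let $c\in C(\mu,\lambda)$ and $c'\in C(\lambda,\mu)$ be generators.

A 1/2 pair is described by the triple $(\mu,\mu,\lambda)$, and gives $1\mapsto e_\mu\mapsto e_\mu c=c$. A 2/3 pair is described by $(\mu,\lambda,\mu)$, and gives
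$$c\mapsto cc'\mapsto\varepsilon_\mu(cc')=\mathrm{tr}(c\otimes c')=\pm1 .\qquad∎$$

Since $cc'$ is homogeneous, the last computation also shows that
$$cc'=\theta^-. \tag{3.4}$$

## 4. Contact handles and cobordisms from the empty set

An *elementary move* is one of the following. Each has an associated cobordism and a map.

- A diffeomorphism, with the map of Lemma 2.2.
- An interior surgery, with the map of §3.
- A contact 0-handle, which adds a component $B$, or a *cap*, which deletes one. The map is given by $C(B)=\mathbb Z$.
- A contact 1-handle, with the isomorphism of Lemma 2.2.
- A contact 2-handle $h$, attached along a curve $l\subset\partial M$ that meets $\Gamma$ twice.

To define the last map, push $l$ to an interior knot $l'$ with the framing from $\partial M$. In $M(l')$, the curve $l$ bounds a product disc, and cutting along this disc gives $M\cup h$. The map of $h$ is $F_{l'}$ followed by this cut.

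A *word* $w$ is a composable sequence of elementary moves. It represents the composite cobordism, and it has a composite map $F_w$.

**Lemma 4.1.**

1. Every morphism of $\mathbf{BSut}$ is represented by a word.
2. We have $F_{w\sqcup\mathrm{id}}=F_w\otimes\mathrm{id}$. The map of a contact handle commutes with those of disjoint contact handles and of interior surgeries.
3. Modulo 2, $F_w$ induces Juhász's map for the cobordism represented by $w$.

*Proof.* For (1), choose a contact handle decomposition of $Z$ relative to $\partial M_0$; see [JZ, §§3–4]. Remove the contact 3-handles from $Z$ and regard them as additional outgoing copies of $B$. The resulting cobordism consists of contact handles of index at most 2, followed by a special cobordism of the kind treated in §3. Capping the additional balls recovers $\mathcal W$.

Part (2) follows from (Cut) and Proposition 3.2.

For (3), it suffices to consider one move. Except for contact 2-handles, our maps reduce to those of [J1] and [JZ, §§2.1, 3.3, 6.2], and the contact handle maps of [JZ] are the Honda–Kazez–Matić maps by [JZ, §5].

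A turned-around contact 2-handle is a contact 1-handle attached at the ends of the cocore, followed by surgery on the resulting closed curve [JZ, Lemma 6.7 and the proof of Theorem 6.6]. This surgery is dual to the surgery on $l'$. By duality over $\mathbb F_2$ [JZ, Theorem 6.6], Juhász's map for $h$ is therefore the surgery map of $l'$ followed by the inverse of the contact 1-handle map. This is our definition. ∎

Let $Z$ be a contact manifold with convex boundary and no closed components. Build it from $\emptyset$ using contact handles of index at most 2. Let $EH(Z)$ be the image of $1$ under the resulting word. With the orientation conventions of [J1], it is a homology class of $C(-Z)$.

**Lemma 4.2.** The class $EH(Z)$ does not depend on the handle decomposition.

*Proof.* By isotopies of attaching regions and Lemma 4.1(2), we may attach the handles in order of index. The 0- and 1-handles give a product $G\times I$, and their maps send $1$ to a generator of $C(G\times I)=\mathbb Z$. The 2-handles then specify a partial open book with a basis of arcs [JZ, §4.2].

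The relative Giroux correspondence says that any two such decompositions become isomorphic after positive stabilizations. This is due to [HKM1]; the version with bases and with the identifications with $Z$ is [BS, Theorem 2.26]. A positive stabilization inserts a cancelling contact 1-handle and 2-handle before the old 2-handles. Let $G'$ be the stabilized page. We must show that the map of the new 2-handle,
$$\mathbb Z=C(G'\times I)\longrightarrow C(G\times I)=\mathbb Z,$$
is $\pm1$. By Lemma 4.1(3), it is multiplication by an odd integer.

Let $\tau\subset G'$ be the stabilization curve. It meets the cocore $b$ of the new band once, so $[\tau]\ne0$ in $H_1(G')$. The attaching curve is the union of $b$ on one side of $G'\times I$ and its Dehn twist along $\tau$ on the other. It pushes in to $\tau$, with framing $\pm1$ relative to the page.

An adapted surface is obtained by tubing a page to $\partial N(\tau)$. Let $\mu$ be the meridian of this torus and $t$ its page longitude. The three attaching sets are then single curves: a band sum of $\tau$ and $t$, the curve $\mu$, and the curve $t\pm\mu$. They meet pairwise once. They are linearly independent in homology, so there is at most one homotopy class of triangles. By the Riemann mapping theorem in the universal cover, this class has at most one holomorphic representative. The count is thus $0$ or $\pm1$, and it is odd. ∎

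In particular, contact handles of index at most 2 preserve $EH$.

**Proposition 4.3.** If $w$ is a word from $\emptyset$ to $M$, then $F_w(1)$ depends only on the cobordism that $w$ represents.

*Proof.* Let $\mathcal W=(W,Z,[\xi])\colon\emptyset\to M$. If $Z$ has no closed components, regard $W$ as a special cobordism $\mathcal W^s$ from $-Z$ to $M$. Using Proposition 3.2 and Lemma 4.2, define
$$\Phi(\mathcal W)=F_{\mathcal W^s}(EH(Z)).$$

Removing a Darboux ball from $Z$ gives a cobordism $\mathcal W^\circ\colon\emptyset\to M\sqcup B$. We claim that $\Phi(\mathcal W^\circ)=\Phi(\mathcal W)$.

The new contact manifold $Z^\circ$ is obtained by joining $Z$ to the tight $A$ with a contact 1-handle. The tight $A$ is $B$ with one contact 2-handle, whose surgery curve is a 0-framed unknot. By (3.4), $EH(A)=\theta^-$, and so
$$EH(Z^\circ)=EH(Z)\otimes\theta^-.$$
The special cobordism $(\mathcal W^\circ)^s$ is a 3-handle along a sphere parallel to the new boundary component, followed by $\mathcal W^s\sqcup\mathrm{id}_B$. This 3-handle induces $\mathrm{id}\otimes\varepsilon$, which proves the claim.

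For general $Z$, define $\Phi$ after removing enough Darboux balls. Two choices can be made disjoint by a contact isotopy and compared with their union, so the choice does not matter.

We now check that $\Phi(g\circ\mathcal W)=F_g\Phi(\mathcal W)$ for each elementary move $g$. For diffeomorphisms and surgeries, this follows from naturality and Proposition 3.2. For a cap, it is the claim above. A contact handle $h$ replaces $Z$ by $Z\cup h$ and attaches $h\times I$ to $\mathcal W^s$. The new special cobordism is described by the same interior surgeries, so Lemmas 4.1(2) and 4.2 give the formula.

By induction on the length of $w$, we have $F_w(1)=\Phi(\mathcal W)$. ∎

## 5. Locality

Let $N$ be a sutured manifold, not necessarily balanced. Let $\Sigma\subset\operatorname{int}R_+(N)$ be a subsurface such that each component of $R_+(N)\setminus\Sigma$ meets the sutures. For an attaching set $\beta\subset\Sigma$, let $N[\beta]$ be the result of attaching 3-dimensional 2-handles along $\beta$. We consider attaching sets of the size that makes $N[\beta]$ balanced.

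An elementary move on $N$ away from $\Sigma$ induces a move on every $N[\beta]$. It also preserves the condition on $\Sigma$. Indeed, it changes $R_+$ only by adding a band, cutting along a proper arc disjoint from $\Sigma$, or adding or deleting a disc component.

**Lemma 5.1.** There are maps
$$C(N[\beta])\otimes C(\beta,\beta')\to C(N[\beta']),\qquad x\otimes z\mapsto x\cdot z,$$
with the following properties.

1. If $N=U_\alpha$ and $\Sigma$ is its upper boundary minus a collar, then $x\cdot z=xz$.
2. On a disjoint union with a balanced manifold, the map is the identity on the additional tensor factor.
3. $F_w(x\cdot z)=F_w(x)\cdot z$ for every word $w$ on $N$ away from $\Sigma$.

There is an analogous left action $z\cdot x$ for subsurfaces of $R_-(N)$.

*Proof.* Put $R=R_+(N)$. Choose a Heegaard surface $S$ of $N$, with upper compression body $U$ given by curves $\delta$. Lift $\beta$ and $\beta'$ to $S\setminus\delta$. Then $S$ is also a Heegaard surface of $N[\beta]$, with upper attaching set $\delta\cup\beta$.

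The manifold of $(S,\delta\cup\beta,\delta\cup\beta')$ is obtained from that of $(R,\beta,\beta')$ by replacing a bicollar of $R$ with the double of $U$. Attaching $U\times I$ along this bicollar gives a special cobordism between them. It depends only on $U$, and it has one 4-dimensional 1-handle for each 1-handle of $U$. By (F3) and Proposition 3.2, it induces a map
$$J_U\colon C(\beta,\beta')\to C(\delta\cup\beta,\delta\cup\beta').$$
Define $x\cdot z=x\,J_U(z)$.

Suppose $U'$ is obtained from $U$ by adding, next to $\partial S$, a solid torus summand with meridian $\mu$. The special cobordism gains one 1-handle next to the sutures, so
$$J_{U'}(z)=J_U(z)\otimes e_\mu. \tag{5.1}$$
A stabilization of $S$ therefore replaces $xJ_U(z)$ by
$$(x\otimes c)(J_U(z)\otimes e_\mu)=xJ_U(z)\otimes c.$$
By the Reidemeister–Singer theorem, the action is independent of $S$.

For (1), take $U$ to be a product. For (2), the additional part of $U$ tensors $J_U(z)$ with a top generator, which is a unit.

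We prove (3) one move at a time. Diffeomorphisms that respect the embedding of $\Sigma$ cause no change. A contact 1-handle adds a band to both $S$ and $R$, so (Cut) and (F3) apply. Hence the action commutes with all cuts disjoint from $\Sigma$. Together with (2), this settles contact 0-handles, caps, and 4-dimensional 1- and 3-handles. A contact 2-handle is a knot surgery followed by a cut, so only knot surgery remains.

Choose $S=S_0\natural T$ adapted to a knot $K\subset N$, as in (3.3). The upper compression bodies of $N$ and $N(K)$ are obtained from the same $U_0$ by adding a solid torus with meridian $\mu$ or $\lambda$, respectively. Lift $\beta$ and $\beta'$ to $S_0$. By (F3),
$$(J_{U_0}(z)\otimes e_\mu)(e\otimes c)=J_{U_0}(z)\otimes c=(e\otimes c)(J_{U_0}(z)\otimes e_\lambda).$$
Multiply on the left by $x$. By (5.1) and associativity, this gives $F_K(x\cdot z)=F_K(x)\cdot z$.

For the left action, use the lower compression body $U$ and put $z\cdot x=J_U(z)x$. The proof is the same, except for knot surgery. That case is now the associativity relation $(J_U(z)x)\Theta_K=J_U(z)(x\Theta_K)$. ∎

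## 6. Proof of Theorem 1.1

### 6.1. Topological input

We use two descriptions of cobordisms from [JZ]. They do not involve Floer homology.

**The triangle.** By [JZ, Lemma 7.4 and §7.9], the cobordism $\mathcal W_{\alpha\beta\gamma}$ consists of:

- contact 1-handles joining corresponding sutures of $M_{\alpha\beta}$ and $M_{\beta\gamma}$;
- contact 2-handles along the doubles of an arc basis of $R_\beta$;
- 4-dimensional 2-handles along the doubles of the cores of the 1-handles of $U_\beta$.

These handles depend only on $(\Sigma,\beta)$. They miss the 3-dimensional handles attached along $\alpha$ and $\gamma$.

Turn them around using [JZ, Lemma 6.7]. A contact 1-handle becomes a contact 2-handle followed by a 4-dimensional 3-handle. A contact 2-handle becomes a contact 1-handle followed by a 4-dimensional 2-handle. Each replacement is supported near the original handle.

We obtain a word $d$ from $\Sigma\times I$ to the disjoint union of two copies of $\Sigma\times I$, one with $\beta$-handles attached above and one with $\beta$-handles attached below. It is disjoint from the two outer copies of $\Sigma$, once collars are removed from these. Attaching handles along $\gamma$ below and $\alpha$ above makes $d$ a word for $\mathcal W^\vee_{\alpha\beta\gamma}$. With $\beta$ fixed, write its map as
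$$\Delta_{\gamma\alpha}\colon C(\gamma,\alpha)\to C(\gamma,\beta)\otimes C(\beta,\alpha).$$

**The monogon.** There is a cobordism $\mathcal W_\beta\colon M_{\beta\beta}\to\emptyset$, with underlying manifold $I\times U_\beta$, described in [JZ, §8]. Its reverse $\mathcal W_\beta^\vee$ builds the tight product $R_\beta\times I$ and then attaches $k=|\beta|$ four-dimensional 1-handles. By [JZ, Lemma 8.2],
$$\Lambda_{M_{\alpha\beta}}=\mathcal W_\alpha\circ\mathcal W_{\alpha\beta\alpha}. \tag{6.1}$$
The construction of the triangle cobordism in [JZ, §7.1] is cyclically symmetric. Thus (6.1) shows that gluing a monogon to any one end of $\mathcal W_{\beta\beta\beta}$ gives a product cobordism.

It follows from this description that $\mathcal W_\beta^\vee$ has a word sending $1$ to $e_\beta$. Likewise, $\mathcal W_\beta$ has a word consisting of $k$ three-handles followed by some word from $R_\beta\times I$ to $\emptyset$. Its map is $n\varepsilon_\beta$ for some integer $n$.

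### 6.2. Computing $\Delta$

**Lemma 6.1.** $(\varepsilon_\beta\otimes\varepsilon_\beta)\Delta_{\beta\beta}=\varepsilon_\beta$.

*Proof.* The manifold $M_{\beta\beta}$ is obtained from $R_\beta\times I$ and $k$ copies of $A$ by attaching contact 1-handles. So $C(\beta,\beta)=E^{\otimes k}$. The class $\theta^+$ is produced from $\emptyset$ by two contact 0-handles and a 4-dimensional 1-handle, and $\theta^-=EH(A)$. Hence every monomial $b$ in the basis of $E^{\otimes k}$ equals $F_w(1)$ for a word $w$ from $\emptyset$.

Follow $w$ by $d$, and then by the word for $\mathcal W_\beta$ on the first output. These last two steps represent a product cobordism, that is, the cylinder of a diffeomorphism $\varphi$ of $M_{\beta\beta}$. Proposition 4.3 gives
$$n(\varepsilon_\beta\otimes\mathrm{id})\Delta_{\beta\beta}(b)=\pm\varphi_*(b).$$
The right side is primitive, so $n=\pm1$. Diffeomorphisms preserve relative gradings, so $\varepsilon_\beta\varphi_*=\pm\varepsilon_\beta$. Therefore
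$$(\varepsilon_\beta\otimes\varepsilon_\beta)\Delta_{\beta\beta}(b)=\pm\varepsilon_\beta(b)$$
for each monomial $b$. The right side is nonzero for exactly one $b$, so a single sign works for all of them. ∎

**Proposition 6.2.** As morphisms on $C(\beta,\gamma)\otimes C(\gamma,\alpha)\otimes C(\alpha,\beta)$,
$$(\mathrm{tr}\otimes\mathrm{tr})\bigl(y\otimes\Delta_{\gamma\alpha}(z)\otimes x\bigr)=\varepsilon_\beta(yzx)=\mathrm{tr}(xy\otimes z). \tag{6.2}$$
That is, $\Delta_{\gamma\alpha}$ is the transpose of $m\colon C(\alpha,\beta)\otimes C(\beta,\gamma)\to C(\alpha,\gamma)$.

*Proof.* Apply Lemma 5.1 to the word $d$, once on each outer copy of $\Sigma$. This gives
$$y\cdot\Delta_{\gamma\alpha}(z)\cdot x=\Delta_{\beta\beta}(yzx).$$
By parts (1) and (2) of that lemma, $y$ multiplies the first tensor factor and $x$ multiplies the second. Now apply $\varepsilon_\beta\otimes\varepsilon_\beta$. By (F2), the left side becomes the first expression in (6.2). By Lemma 6.1, the right side becomes $\varepsilon_\beta(yzx)$. The last equality is (F2). ∎

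### 6.3. The functor and its properties

Let $M=M_{\alpha\beta}$. Turning (6.1) around gives a word $v$ for $V_M$ with $F_v(1)=\Delta_{\alpha\alpha}(e_\alpha)$, up to the order of the tensor factors. Put $\gamma=\alpha$ and $z=e_\alpha$ in (6.2):
$$(\mathrm{tr}\otimes\mathrm{tr})\bigl(y\otimes\Delta_{\alpha\alpha}(e_\alpha)\otimes x\bigr)=\mathrm{tr}(y\otimes x).$$
Since $\mathrm{tr}$ is perfect, this identity characterizes the coevaluation. Hence
$$F_v(1)=\mathrm{cotr}. \tag{6.3}$$

Now let $w$ and $w'$ represent the same cobordism $\mathcal W\colon M\to M'$. The words $(\mathrm{id}\sqcup w)v$ and $(\mathrm{id}\sqcup w')v$ represent the same cobordism from $\emptyset$. By Proposition 4.3 and (6.3),
$$(\mathrm{id}\otimes F_w)\,\mathrm{cotr}=(\mathrm{id}\otimes F_{w'})\,\mathrm{cotr}.$$
Under the identification $C(M^\vee)\otimes C(M')=\mathrm{Hom}(C(M),C(M'))$, this says that $F_w=F_{w'}$.

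We may therefore define $F(\mathcal W)=F_w$ for any word $w$ representing $\mathcal W$. The empty word represents the identity and concatenation represents composition, so $F$ is a functor. It is symmetric monoidal by Lemmas 2.2 and 4.1(2).

It remains to check the four properties.

1. This is Lemma 4.1(3).
2. The cotrace formula is (6.3). The cobordism $(\Lambda_M\sqcup\mathrm{id})(\mathrm{id}\sqcup V_M)$ is the identity of $M$. Since $F(V_M)=\mathrm{cotr}$, this forces $F(\Lambda_M)=\mathrm{tr}$.
3. The cobordisms $\Lambda_{M'}(\mathcal W\sqcup\mathrm{id})$ and $\Lambda_M(\mathrm{id}\sqcup\mathcal W^\vee)$ are both $\mathcal W$ with all ends incoming. Apply $F$ and use (2).
4. By Proposition 6.2, $F(\mathcal W^\vee_{\alpha\beta\gamma})$ is the transpose of $m$. By (3), $F(\mathcal W_{\alpha\beta\gamma})=m$. ∎

## 7. Consequences

*Proof of Proposition 1.2.* Let $g\colon A\to B\sqcup B\to A$ be a 3-handle followed by a 1-handle. Its map is represented by the odd endomorphism $f$ of $E$ with $f(\theta^-)=\theta^+$ and $f(\theta^+)=0$. The cobordisms $g\sqcup\mathrm{id}$ and $\mathrm{id}\sqcup g$ commute in $\mathbf{BSut}$. As actual endomorphisms of the free abelian group $E\otimes E$, however,
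$$(f\otimes1)(1\otimes f)=-(1\otimes f)(f\otimes1)\ne0 .$$
Changing the sign of either map does not make them commute. ∎

*Proof of Corollary 1.3.* The cobordism $\widehat{\mathcal W}$ is the composite of $V_M$, $\mathrm{id}\sqcup\mathcal W$, the interchange of factors, and $\Lambda_M$. By Theorem 1.1(2) and the Koszul rule, its value is the supertrace of $F(\mathcal W)$ on $C(M)$. This equals the supertrace on rational homology; both vanish if the map is odd.

For the identity cobordism, the supertrace is $\chi(C(M))=\pm\det(\alpha_i\cdot\beta_j)$. The matrix $(\alpha_i\cdot\beta_j)$ presents $H_1(M,R_-)$, which gives the last assertion. ∎

For example, if $M$ is the lens space $L(p,q)$ with a ball removed, then $F(S^1\times M)=\pm p$. The theory over $\mathbb F_2$ records only the parity of $p$.

*Proof of Corollary 1.4.* Juhász [J1] sends decorated link cobordisms, and cobordisms with a path, functorially to $\mathbf{BSut}$ by taking complements. The sutured Floer groups of the complements of the ends are $\widehat{HFL}$ and $\widehat{HF}$. Compose these functors with $F$, and apply Theorem 1.1(1). ∎

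## References

- [AM] M. Abouzaid and C. Manolescu, *Canonical orientations in Heegaard Floer theory*, arXiv:2510.20062.
- [BS] J. Baldwin and S. Sivek, *Instanton Floer homology and contact structures*, arXiv:1405.3278.
- [Ga] M. Gartner, *Projective naturality in Heegaard Floer homology*, arXiv:1908.06237.
- [HKM1] K. Honda, W. Kazez and G. Matić, *The contact invariant in sutured Floer homology*, Invent. Math. 176 (2009).
- [HKM2] K. Honda, W. Kazez and G. Matić, *Contact structures, sutured Floer homology and TQFT*, arXiv:0807.2431.
- [J1] A. Juhász, *Cobordisms of sutured manifolds and the functoriality of link Floer homology*, arXiv:0910.4382.
- [J2] A. Juhász, *Defining and classifying TQFTs via surgery*, arXiv:1408.0668.
- [JTZ] A. Juhász, D. Thurston and I. Zemke, *Naturality and mapping class groups in Heegaard Floer homology*, arXiv:1210.4996.
- [JZ] A. Juhász and I. Zemke, *Contact handles, duality, and sutured Floer homology*, arXiv:1803.04401.
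- [Li] Z. Li, *Gluing maps and cobordism maps for sutured monopole Floer homology*, arXiv:1810.13071.
- [OS] P. Ozsváth and Z. Szabó, *Holomorphic triangles and invariants for smooth four-manifolds*, Adv. Math. 202 (2006).
- [Se] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society, 2008.
- [WW] K. Wehrheim and C. Woodward, *Orientations for pseudoholomorphic quilts*, arXiv:1503.07803.
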